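\documentclass[a4paper,oneside,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
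\newcommand{\id}{\mathrm{id}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Lot}{\otimes^{\mathrm{L}}}
\newcommand{\wA}{\widetilde{A}}
\newcommand{\wF}{\widetilde{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}

\title{Higher obstructions and deformations of $\bbP$-twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a $\bbP$-functor $F:\cD(X)\to\cD(Y)$ with $\bbP$-cotwist $[-2]$, split or not, and a deformation of $Y$ over a complete local base, we show that $F$ deforms, together with a unique noncommutative deformation of $X$, precisely over the zero locus of one function. If this function is not a zero divisor, then the deformed functor becomes spherical on the total space. In every case the $\bbP$-twist extends over the whole base as a spherical twist. This removes the splitting and vanishing hypotheses from a theorem of Meachan and Raedschelders, and extends it from first order obstructions over a curve to obstructions of any order over any base. The proofs work for dg categories and for more general cotwists, and we apply them to Hilbert schemes of points on surfaces.
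\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two basic sources of derived autoequivalences are the spherical twists of Seidel and Thomas \cite{ST} and the $\bbP$-twists of Huybrechts and Thomas \cite{HT}. They are linked by deformation theory. If $j:Y\hookrightarrow\cY$ is a fibre of a family over a curve, and a $\bbP^n$-object on $Y$ is obstructed to first order, then its pushforward to $\cY$ is spherical, and $j_*$ intertwines the two twists \cite[Propositions 1.4 and 2.7]{HT}. Toda \cite[\S4]{Toda} treated $\bbP^n$-objects which are obstructed at a higher order, under a technical assumption on their moduli spaces.

Both kinds of object have functor versions. Spherical functors are studied in \cite{ALsph}, split $\bbP^n$-functors were introduced by Addington \cite{Add} and Cautis \cite{Cau}, and the general notion is due to Anno and Logvinenko \cite{ALP}. The monad of a $\bbP^n$-functor is an iterated extension of $\id,H,\dots,H^n$, where $H$ is an autoequivalence called the $\bbP$-cotwist. Meachan and Raedschelders \cite[Theorem 1.1]{MR} considered a split $\bbP^n$-functor $F:\cD(X)\to\cD(Y)$ with $H=[-2]$ and $\HH^{2n+2}(X)=0$. They proved that $j_*F$ is split spherical exactly when no generalised first order deformation of $X$ allows $F$ to deform, and that $j_*$ then intertwines the twists. They asked about non-split functors, noncommutative deformations of $Y$, higher order obstructions and other cotwists \cite[\S3.1, \S6.1, \S6.3]{MR}.

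In this paper we describe the behaviour of $F$ and its twist without any assumption on splitting, on $\HH^{2n+2}(X)$, or on the obstructions. Over a curve the result is as follows. We write $t$ for a local parameter and $j_l:Y_l\hookrightarrow\cY$ for the thickened fibre $t^l=0$.

\begin{thm}[See Theorem \ref{thm:curve} and Corollary \ref{cor:curve}]
\label{thm:intro1}
Let $F:\cD(X)\to\cD(Y)$ be a $\bbP^n$-functor with $H=[-2]$ between smooth projective varieties, not necessarily split, and let $\cY$ be a one-parameter deformation of $Y$. There is an $m\in\{1,2,\dots,\infty\}$ with the following properties.
\begin{enumerate}
\item The pair $(\cD(X),F)$ has a deformation $F_l:\cA_l\to\cD(Y_l)$ over $\bbC[t]/(t^l)$ if and only if $l\leq m$. This deformation is unique.
\item The functor $j_{l*}F_l:\cA_l\to\cD(\cY)$ is spherical if and only if $l=m$.
\item If $m<\infty$, there is a 2-commutative diagram
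\[
\begin{tikzcd}
\cD(Y)\ar[r,"j_*"]\ar[d,"P_F"'] & \cD(\cY)\ar[d,"T_{j_{m*}F_m}"]\\
\cD(Y)\ar[r,"j_*"] & \cD(\cY).
\end{tikzcd}
\]
\end{enumerate}
Moreover, $m=1$ if and only if the obstruction condition of \cite{MR} holds.
\end{thm}

The case $l=1$ is the theorem of Meachan and Raedschelders without its splitting and vanishing hypotheses. It is essential here to allow non-split spherical functors, even when $F$ is split (see \S\ref{sec:nonsplit}). The second theorem covers the case $m=\infty$, as well as bases of any dimension, possibly singular or non-reduced.

\begin{thm}[See Proposition \ref{prop:W} and Theorem \ref{thm:main}]
\label{thm:intro2}
Let $F$ be as above and let $\cY\to\Spec(S)$ be a smooth projective deformation of $Y$ over a complete local Noetherian $\bbC$-algebra.
\begin{enumerate}
\item There is an element $W\in S$ such that $F$ deforms precisely over the subscheme $Z=\{W=0\}$, to a functor $F_Z:\cA_Z\to\cD(\cY_Z)$.
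\item There is always an $S$-linear spherical functor to $\cD(\cY)$ whose twist restricts to $P_F$ on the special fibre.
\item If $W$ is not a zero divisor, one can take this functor to be $F_Z$ followed by pushforward along $\cY_Z\hookrightarrow\cY$.
\end{enumerate}
\end{thm}

So a $\bbP$-functor imposes at most one condition on deformations, and its twist imposes none. In particular, $P_F$ extends to an \'etale neighbourhood of $Y$ in every smooth projective family (Corollary \ref{cor:etale}). Both theorems are proved for dg categories and their deformations, and all we use about $X$ is that $\HH^{<0}(X)=0$ and $\HH^0(X)=\bbC$. Part (2) of Theorem \ref{thm:intro2} also holds for $H=g_*(-\otimes\cL)[-c]$, with $g$ an automorphism and $\cL$ a line bundle, provided that $cn\geq3$, or that $c=2$ and $S$ is reduced. It fails for $c=n=1$.

In \S\ref{sec:hilb} we compute $W$ for the universal ideal sheaf functor from a K3 surface to its Hilbert scheme of points, which is the main example of \cite{MR}. We also apply our results to Krug's $\bbP$-functors \cite{Krug}, which exist for every smooth projective surface.

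The proof starts from an idea of Markman and Mehrotra \cite{MM}: the source of $F$ can be recovered from a (co)monad on the target, and deformed along with it. Concretely, we write $F$ as restriction along a map of dg algebras $B\to A$, and we lift the differential of $A$ over $S$. A good lift satisfies $d^2=W\xi$, where the derivation $\xi$ reduces to the class which defines the $\bbP$-twist. That class also defines a square-zero extension $\wA$ of $A$, and restriction along $B\to\wA$ is spherical with twist $P_F$. This is modelled on the construction of Segal \cite[\S4]{Segal}, which Anno and Logvinenko \cite{ALP} carried out for split functors. Our main point is that $\wA$ always deforms, even when $A$ does not.

\subsection*{Conventions}
We work over $\bbC$, and varieties are connected. A category is the unbounded derived category $\cD(A)$ of right modules over a dg algebra. Functors, including adjoints, are given by bimodules, which we call kernels. Morphisms and cones of functors are taken in the derived category of bimodules. We write $\Hom^p(G,G')=\Hom(G,G'[p])$ and $\HH^p=\Hom^p(\id,\id)$. The quasi-coherent derived category $\cD(X)$ of a separated Noetherian scheme is of this form, and bimodules correspond to Fourier--Mukai kernels \cite{BvdB,Toen}. A functor with a right adjoint preserves perfect objects, so on smooth varieties our statements restrict to bounded coherent derived categories.

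We call $\cA$ \emph{connected} if $\HH^{<0}(\cA)=0$ and $\HH^0(\cA)=\bbC$. This holds for smooth projective varieties. For the target $\cB=\cD(B)$ we always assume that $\rH^\bullet(B)$ is bounded above. This holds for schemes and for proper dg algebras. The letter $S$ denotes a complete local Noetherian $\bbC$-algebra with maximal ideal $\fm$ and residue field $\bbC$. For a graded vector space $V$ we put $V_S=\varprojlim V\otimes S/\fm^r$, the limit being taken in each degree.

\section{Derivations and deformations of functors}
\label{sec:def}

In this section $F:\cA\to\cB=\cD(B)$ is a conservative functor with left adjoint $L$ and right adjoint $R$. We put
\[
T_F=\cone(FR\to\id),\qquad J=\cone(\id\to RF).
\]
Recall that $F$ is \emph{spherical} if $T_F$ and $J$ are autoequivalences \cite{ALsph}.

\subsection{Functors as algebra maps}
\label{sec:alg}
As $F$ is conservative, $L(B)$ is a compact generator of $\cA$. Hence $F$ is restriction along a map of dg algebras $B\to A=\REnd(L(B))$, which is well defined up to quasi-isomorphism under $B$ \cite[\S4.8.5]{Lurie}. The existence of $R$ means that $A$ is a perfect right $B$-module, so $\rH^\bullet(A)$ is bounded above.

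We choose $A$ semi-free over $B$. That is, $A$ is obtained by freely adjoining a well-ordered set of generators, and the differential of each generator involves only $B$ and earlier generators. Then $\bar A=A/B$ is a semi-free $B$-bimodule, and
\[
\Omega=\ker(A\otimes_BA\to A)
\]
is a semi-free $A$-bimodule, with universal derivation $\delta a=1\otimes a-a\otimes1$. The $B$-bimodule $A$ is the kernel of $FL$, and $\Omega$ is the kernel of $\fib(LF\to\id)$, which is left adjoint to $J$. Let $(\fg,\partial)$ be the complex $\Der_B(A,A)$ of derivations vanishing on $B$. Then
\begin{equation}
\label{eq:g}
\rH^p(\fg)=\Hom^p(\Omega,\id)=\Hom^p(\id,J).
\end{equation}

The following criterion is due to Zhang; see also \cite{Christ}. We include a short proof.

\begin{lem}[{\cite[Theorem 3.6]{Zhang}}]
\label{lem:sph}
Restriction along an arbitrary map of dg algebras $B\to A$ is spherical if and only if the $B$-bimodule $K=\fib(B\to A)$ is invertible. Its twist is then $K^{-1}$.
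\end{lem}
\begin{proof}
The twist is right adjoint to $K$, which gives necessity and the last claim. Suppose $K\simeq\bar A[-1]$ is invertible. Then $A$ is a perfect $B$-module, so $R$ exists. The map $\delta:\bar A\to\Omega$ induces isomorphisms $\bar A\otimes_BA\cong\Omega\cong A\otimes_B\bar A$. By the first, $\Omega$ is a compact generator of $\cD(A)$. Together they identify the action map $A\to\REnd_A(\Omega)$ with the adjunction unit $A\to\RHom_B(\bar A,A\otimes_B\bar A)$, which is an isomorphism. So $\Omega$ is invertible, and hence so is $J$.
\end{proof}

A map of dg bimodules $\pi:\Omega\to E$ is the same as a closed derivation $\xi=\pi\delta:A\to E$ vanishing on $B$. It defines a square-zero extension
\begin{equation}
\label{eq:sq}
A_\xi=A\oplus sE,\qquad D(a+se)=da+s(\xi a-de),
\end{equation}
where $s$ has degree $1$, so that $sE=E[-1]$. This is a dg algebra under $B$. Up to quasi-isomorphism it depends only on the class of $\pi$ in the derived category, and it does not change if we compose $\pi$ with an isomorphism.

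\subsection{Lifting the differential}
Let $\Lambda$ be an augmented commutative $\bbC$-algebra. A \emph{deformation} of $\cB$ over $\Lambda$ is a category $\cB_\Lambda=\cD(B_\Lambda)$, where $B_\Lambda$ is a dg $\Lambda$-algebra, together with an equivalence $\cD(B_\Lambda\Lot_\Lambda\bbC)\simeq\cB$. We take $B_\Lambda$ semi-free over $\Lambda$ and let $B$ be its reduction, so that $B_\Lambda=B\otimes\Lambda$ as a graded algebra. We write $j_*:\cB\to\cB_\Lambda$ for restriction and $j^*$ for its left adjoint. Every flat separated $\Lambda$-scheme of finite type gives a deformation of its special fibre, by taking the endomorphisms of a compact generator.

A \emph{deformation of $F$} along $\cB_\Lambda$ consists of a deformation $\cA_\Lambda$ of $\cA$ and a $\Lambda$-linear functor $\cA_\Lambda\to\cB_\Lambda$ whose kernel restricts to that of $F$. Note that $\cA_\Lambda$ is part of the data.

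Now suppose the graded algebra $B_S$ carries an $S$-linear differential deforming that of $B$. We obtain one by completing a deformation of $\cB$. A \emph{lift} is an $S$-linear derivation $d$ of $A_S$ of degree one which extends the differential of $B_S$ and reduces to that of $A$. Since $A$ is free over $B$, lifts exist and form a torsor under $\fm\fg^1_S$. We have $d^2\in\fm\fg^2_S$, and we call $d$ \emph{integrable} if $d^2=0$. By Lemma \ref{lem:hpl}, an integrable lift defines a deformation of $F$. This is the usual description of deformations by derivations, as in \cite{Hinich}.

\begin{lem}
\label{lem:lift}
Let $f:A\to A'$ be a map of dg algebras under $B$, and suppose $A'_S$ carries the structure of a dg algebra under $B_S$ deforming $A'$. Put
\[
\fk=\fib\big(\Der_B(A,A)\to\Der_B(A,A')\big).
\]
If $\rH^2(\fk)=0$, there is an integrable lift for which $f$ extends to a map $A_S\to A'_S$ of dg algebras under $B_S$. In particular, taking $A'=0$, an integrable lift exists if $\rH^2(\fg)=0$.
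\end{lem}
\begin{proof}
Suppose $d$ and $f$ have been constructed modulo $\fm^r$. Extend them modulo $\fm^{r+1}$, as a derivation and a graded algebra map, by lifting their values on generators. Give $\fk$ the differential $(x,y)\mapsto(\partial x,-fx-\partial y)$. Then $(d^2,d'f-fd)$ is a $2$-cocycle in $\fm^r/\fm^{r+1}\otimes\fk$. Replacing $(d,f)$ by $(d+x,f-y)$ changes it by the differential of $(x,y)$, so we can make it vanish.
\end{proof}

\begin{lem}
\label{lem:strict}
If $S$ is Artinian, every deformation of $F$ along $\cB_S$ comes from an integrable lift.
\end{lem}
\begin{proof}
The kernel of $F$ is perfect as a left module, so the same holds for the deformed kernel by Lemma \ref{lem:nak}. Hence the deformed functor has a left adjoint $L_S$, which restricts to $L$. The object $L_S(B_S)$ is a compact generator, again by Lemma \ref{lem:nak}. So the deformed functor is restriction along a semi-free extension $B_S\to A'_S$, and there is a quasi-isomorphism $f:A\to A'$ under $B$. Lemma \ref{lem:lift} extends $f$ to $A_S$. The extension is a quasi-isomorphism, as one sees from the $\fm$-adic filtration.
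\end{proof}

\subsection{The equations of the deformation locus}
The next argument is a curved version of Kuranishi's construction; compare \cite{GM}.

\begin{prop}
\label{prop:kur}
Assume $\rH^1(\fg)=0$, and let $\xi_1,\dots,\xi_r$ be cocycles giving a basis of $\rH^2(\fg)$. There are a lift $d$, elements $W_i\in\fm$, and elements $\tilde\xi_i\in\fg^2_S$ reducing to $\xi_i$, such that
\[
d^2=W_1\tilde\xi_1+\dots+W_r\tilde\xi_r.
\]
For a local homomorphism $S\to S'$ with $S'$ Artinian, $F$ deforms along $\cB_{S'}$ if and only if every $W_i$ maps to zero. The deformation is then unique up to equivalence.
\end{prop}
\begin{proof}
Write $\fg^2=\partial\fg^1\oplus\langle\xi_1,\dots,\xi_r\rangle\oplus\fc$, and choose $\sigma:\fg^3\to\fc$ left inverse to $\partial|_\fc$. Start with any lift $d$. If the first component of $d^2$ is $\partial x$ with $x\in\fm^q\fg^1_S$, then the first component of $(d-x)^2$ vanishes modulo $\fm^{q+1}$. In the limit we obtain a lift with
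\[
\theta:=d^2=\textstyle\sum W_i\xi_i+z,\qquad z\in\fc_S.
\]
Write $[d,-]=\partial+\mu$, with $\mu\equiv0$ modulo $\fm$. Applying $\sigma$ to the identity $[d,\theta]=0$ gives $z=-\sigma\mu\theta$. Hence $(1+\sigma\mu)\theta=\sum W_i\xi_i$, and we put $\tilde\xi_i=(1+\sigma\mu)^{-1}\xi_i$.

If the $W_i$ vanish in $S'$, then $d$ is integrable over $S'$. For the remaining claims we use Lemma \ref{lem:strict} and induction on the length of $S'$. Let $I\subset S'$ be a non-zero proper ideal killed by the maximal ideal. Two integrable lifts which agree modulo $I$ differ by a cocycle in $I\otimes\fg^1$. This has the form $\partial y$, so the lifts are conjugate under $1+y$. Graded algebra automorphisms which fix $B$ and reduce to the identity can be lifted from $S'/I$ to $S'$, by freeness. Thus any two integrable lifts are conjugate.

Finally let $d'$ be an integrable lift over $S'$. By induction the $W_i$ map into $I$, so $d$ is integrable modulo $I$. After conjugating $d'$ we have $d'=d+x$ with $x\in I\otimes\fg^1$. Then $0=\sum W_i\xi_i+\partial x$ in $I\otimes\fg^2$, and so the $W_i$ map to zero.
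\end{proof}

\begin{lem}
\label{lem:hyp}
Let $d$ be a lift with $d^2=W\xi$, where $W\in\fm$ is not a zero divisor and $\xi\in\fg^2_S$. Then the reduction $\xi_0:A\to A[2]$ of $\xi$ is closed, and
\[
(A_S/W)\Lot_S\bbC\simeq A_{\xi_0}
\]
as dg algebras under $B$.
\end{lem}
\begin{proof}
From $W[d,\xi]=[d,d^2]=0$ we get $[d,\xi]=0$. Adjoin to $A_S$ a graded central element $\eps$ of degree $-1$ with $\eps^2=0$, and define a derivation by
\[
Da=da-\eps\,\xi a,\qquad D\eps=W.
\]
Then $D^2a=d^2a-W\xi a+\eps[d,\xi]a=0$. The surjection $A_S[\eps]\to A_S/W$ has kernel $WA_S\oplus\eps A_S$, which is contracted by $Wa+\eps b\mapsto\eps a$. By Lemma \ref{lem:hpl}, $A_S[\eps]$ is therefore a K-flat resolution of $A_S/W$ under $B_S$. Its reduction is $A_{-\xi_0}\cong A_{\xi_0}$.
\end{proof}

\subsection{The first obstruction}
By a \emph{curve base} we mean $\Lambda=\bbC[[t]]$, or the coordinate ring of a smooth affine curve with augmentation ideal $(t)$. A deformation over such a base determines a class $v\in\HH^2(\cB)$ through the triangle
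\begin{equation}
\label{eq:v}
\id[1]\to j^*j_*\to\id\xrightarrow{v}\id[2].
\end{equation}

\begin{lem}
\label{lem:first}
The functor $F$ deforms modulo $t^2$ if and only if $vF=Fu$ for some $u\in\HH^2(\cA)$.
\end{lem}
\begin{proof}
Write the differential of $B_\Lambda$ as $d+t\nu$, and let $\nu_0$ be the reduction of $\nu$. The resolution $B_\Lambda[\eps]\to B$, in which $\eps$ has differential $t$, admits the dg algebra section $b\mapsto b-\eps\nu b$. So the kernel $B\Lot_{B_\Lambda}B$ of $j^*j_*$ is $B[\eps]$, with left action twisted by $\nu_0$. This says that $v$ is, up to sign, the Hochschild class of the derivation $\nu_0$.

Consequently $vF\in\Hom^2(F,F)=\Hom^2(LF,\id)$ is, up to sign, the image of $\nu_0$ under the connecting map of
\[
0\to A\otimes_B\Omega_{B/\bbC}\otimes_BA\to A\otimes A\to A\otimes_BA\to0.
\]
The pullback of this sequence to $\Omega\subset A\otimes_BA$ has middle term $\Omega_{A/\bbC}$. Hence the image of $vF$ in $\Hom^2(\Omega,\id)=\rH^2(\fg)$ is the class of $\pm[d,\nu']$, where $\nu'$ is any extension of $\nu_0$ to $A$. As $(d+t\nu')^2=t[d,\nu']$ modulo $t^2$, this class vanishes exactly when an integrable lift exists. We conclude by Lemma \ref{lem:strict} and the exact sequence $\HH^2(\cA)\to\Hom^2(LF,\id)\to\Hom^2(\Omega,\id)$.
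\end{proof}

\section{Deforming $\bbP$-functors}

\subsection{$\bbP$-functors and their twists}
We recall what we need from \cite{ALP}. The data of a $\bbP^n$-functor, $n\geq1$, are a functor $F:\cA\to\cB$ with both adjoints, an autoequivalence $H$ of $\cA$, and a factorisation
\[
\id=Q_0\to Q_1\to\dots\to Q_n\simeq RF
\]
of the unit $\eta$, with $\cone(Q_{i-1}\to Q_i)\simeq H^i$. They give a map $h:H\to J$ whose cone is an iterated extension of $H^2,\dots,H^n$. Let $\mathrm{tr}:FR\to\id$ be the counit. The map $FR\,\mathrm{tr}-\mathrm{tr}\,FR:FRFR\to FR$ kills the split monomorphism $F\eta R$, so it factors uniquely through $FJR$. Composing with $FhR$ gives a map $\psi:FHR\to FR$.

These data are subject to three conditions. The \emph{monad condition} says that the composition
\begin{equation}
\label{eq:monad}
FHQ_{n-1}\to FHRF\xrightarrow{\psi F}FRF\to FJ
\end{equation}
is an isomorphism. The adjoints condition and the highest degree term condition enter our arguments only through the following result.

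\begin{thm}[{\cite{ALuniq,ALP}}]
\label{thm:AL}
For a $\bbP^n$-functor, all convolutions of the complex $FHR\xrightarrow{\psi}FR\xrightarrow{\mathrm{tr}}\id$ are isomorphic, and they define an autoequivalence $P_F$ of $\cB$.
\end{thm}

It is also shown in \cite{ALP} that a split $\bbP^n$-functor in the sense of \cite{Add} satisfies the three conditions if $\Hom^{-1}(\id,H^i)=0$ for $1\leq i\leq n$. This covers the functors considered in \cite{MR}. \emph{From now on all $\bbP^n$-functors are assumed to be conservative.} This is automatic for split functors, and also in Example \ref{exa:geom} below.

\begin{dfn}
We say that $H$ has \emph{depth} $c$ if $\Hom^p(\id,H^i)=0$ for all $i\geq1$ and $p<ci$.
\end{dfn}

\begin{exa}
\label{exa:geom}
If $\cA$ is connected, then $[-2]$ has depth $2$. If $X$ is a smooth projective variety and $H=g_*(-\otimes\cL)[-c]$ with $c\geq0$, then the kernel of $H^i$ is a sheaf in degree $ci$, so $H$ has depth $c$.

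In the second case, conservativity follows from the filtration of $RF$. Indeed, let $C=\cone(LF\to\id)$. The kernel of $C^N$ is an iterated extension of sheaves placed in degrees $\leq-N$. So the natural map $\id\to C^N$ vanishes for $N>2\dim X$. But this map is an isomorphism on any object killed by $F$.
\end{exa}

Let $E$ be an $A$-bimodule representing $H^{-1}$, and let $\pi:\Omega\to E$ be obtained from $h$ by passing to left adjoints. Using \eqref{eq:sq}, we put
\[
\wA=A_{\pi\delta},\qquad \wF:\cD(\wA)\to\cB,
\]
where $\wF$ is restriction. For a $\bbP^n$-object, this is Segal's functor from the dual numbers on a generator of degree $-1$ \cite[\S4]{Segal}.

\begin{lem}
\label{lem:tilde}
The functor $\wF$ is spherical with twist $P_F$. Moreover, $P_FF\simeq FH^{n+1}[2]$.
\end{lem}
\begin{proof}
The bimodule $K=\fib(B\to\wA)$ is the total complex of $B\to A\xrightarrow{\pi\delta}E$. So it is a convolution of
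\[
\id\to FL\to FH^{-1}L.
\]
The first map is the unit. The second is $F\pi L\circ\delta$, and $\delta:FL\to F\Omega L$ lifts the difference of the two maps $FL\to FLFL$ given by the unit. Passing to right adjoints turns these two maps into $\mathrm{tr}$ and $\pm\psi$. By Theorem \ref{thm:AL} the right adjoint of $K$ is the autoequivalence $P_F$, and Lemma \ref{lem:sph} applies.

The second formula is standard (compare \cite{Add}). Let $\Psi=\cone(\psi)$. The composition $F\to FRF\to\Psi F\to F$ is the identity, so
\[
P_FF[-1]\simeq\cone(F\to\Psi F)\simeq\cone(FHRF\to FJ).
\]
By \eqref{eq:monad}, the last cone is $\cone(FHQ_{n-1}\to FHQ_n)[1]\simeq FH^{n+1}[1]$.
\end{proof}

\subsection{The obstruction function}

\begin{prop}
\label{prop:W}
Let $F$ be a $\bbP^n$-functor such that $H$ has depth $2$. Then $\rH^1(\fg)=0$ and $\rH^2(\fg)\cong\Hom^2(\id,H)$.

In particular, suppose $H=[-2]$ and $\cA$ is connected. For any deformation of $\cB$ over $S$, there are $W\in\fm$ and a lift $d$ such that
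\[
d^2=W\xi,\qquad A_{\xi_0}\simeq\wA.
\]
The functor $F$ deforms over an Artinian local $S$-algebra if and only if $W$ vanishes in it, and the deformation is unique.
\end{prop}
\begin{proof}
For $i\geq2$ we have $\Hom^{\leq3}(\id,H^i)=0$, so $h$ induces isomorphisms $\Hom^p(\id,H)\cong\Hom^p(\id,J)$ for $p\leq2$. Now use \eqref{eq:g}. In the special case, $\rH^2(\fg)$ is the line spanned by $\pi\delta$, and we apply Proposition \ref{prop:kur}.
\end{proof}

The ideal $(W)$ is determined by this property. We put $Z=\Spec(S/W)$ and $\cA_Z=\cD(A_S/W)$, and we write $F_Z$ for the resulting deformation of $F$ over $Z$.

\subsection{From $\bbP$-functors to spherical functors}
Let $\cB_\Lambda$ be a deformation over a curve base. We write $\cB_l=\cD(B_\Lambda/t^l)$, and $j_{l*}:\cB_l\to\cB_\Lambda$ for restriction. Completing at $t$ puts us in the situation of Proposition \ref{prop:W}, with $S=\bbC[[t]]$.

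\begin{thm}
\label{thm:curve}
Let $F:\cA\to\cB$ be a $\bbP^n$-functor with $H=[-2]$ and $\cA$ connected, and let $m\in\{1,2,\dots,\infty\}$ be the order of vanishing of $W$. Then $F$ has a deformation $F_l:\cA_l\to\cB_l$ if and only if $l\leq m$, and $F_l$ is unique. The functor
\[
j_{l*}F_l:\cA_l\to\cB_\Lambda
\]
is spherical if and only if $l=m$. In particular, $j_*F$ is spherical if and only if $vF\neq Fu$ for all $u\in\HH^2(\cA)$.
\end{thm}
\begin{proof}
Existence and uniqueness are Proposition \ref{prop:W}. Let $l\leq m$. The functor $j_{l*}F_l$ is restriction along $B_\Lambda\to A_l:=A_S/t^l$. Write $d^2=t^l\zeta$ with $\zeta=t^{-l}W\xi$. As $S$ is flat over $\Lambda$, Lemma \ref{lem:hyp} gives
\begin{equation}
\label{eq:fibre}
A_l\Lot_\Lambda\bbC\simeq A_{\zeta_0}\simeq
\begin{cases}
\wA&\text{if }l=m,\\
A\oplus A[1]&\text{if }l<m.
\end{cases}
\end{equation}

Suppose $l=m$. By Lemma \ref{lem:nak}, $A_l$ is perfect over $B_\Lambda/t^l$, and hence over $B_\Lambda$. It vanishes after inverting $t$. Since $\wF$ is spherical, so is $j_{l*}F_l$, by Proposition \ref{prop:open}.

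Suppose $l<m$ and $j_{l*}F_l$ is spherical. By Proposition \ref{prop:open} and \eqref{eq:fibre}, the $B$-bimodule $\bar A\oplus A[1]$ is invertible. Composing $F$ with this autoequivalence gives $F\Omega\oplus FLF[1]$, and both summands are non-zero. But $F$ is indecomposable, because $\Hom(F,F)=\Hom(\id,RF)=\bbC$. This is a contradiction.

The last claim now follows from Lemma \ref{lem:first}.
\end{proof}

\begin{rmk}
\label{rmk:geom}
Let $F=\Phi_\cP$, and let $\cY\to C$ be a smooth family over a smooth curve. By \cite[Proposition 3.1]{HT} and the proof of \cite[Theorem 3.6]{MR}, the class $vF$ is a non-zero multiple of $I_Y(\kappa(\cY))\ast\cP$, where $\kappa(\cY)$ is the Kodaira--Spencer class and $I_Y$ is the HKR-isomorphism. So $m=1$ is exactly the obstruction condition of \cite{MR}.

The curve need not be affine. Let $\iota:\cY^\circ\to\cY$ be the preimage of a small affine neighbourhood of the special point, and write $G=j_{l*}F_l$ as $\iota_*G^\circ$. The adjoints of $G$ are those of $G^\circ$ composed with $\iota^*$, and $\iota^*\iota_*\simeq\id$. So $G$ and $G^\circ$ have the same $J$, and the canonical map $R\to JL$ is an isomorphism for one if and only if it is for the other. By \cite[Theorem 5.1]{ALsph}, invertibility of $J$ and of this map characterises spherical functors. Finally, $T_G\iota_*\simeq\iota_*T_{G^\circ}$.
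\end{rmk}

\section{Extending the symmetries}

\subsection{One-parameter families}
If $T$ is a $\Lambda$-linear endofunctor of $\cB_\Lambda$ whose kernel restricts to that of $T_0$, then associativity of the tensor product gives
\begin{equation}
\label{eq:inter}
Tj_*\simeq j_*T_0,\qquad j^*T\simeq T_0j^*.
\end{equation}
Together with Remark \ref{rmk:geom}, the following completes the proof of Theorem \ref{thm:intro1}.

\begin{cor}
\label{cor:curve}
In Theorem \ref{thm:curve}, assume $m<\infty$. Then the twist of $j_{m*}F_m$ is $\Lambda$-linear and restricts to $P_F$. In particular, $T_{j_{m*}F_m}\,j_*\simeq j_*P_F$.
\end{cor}
\begin{proof}
Combine \eqref{eq:fibre}, Lemma \ref{lem:tilde}, Proposition \ref{prop:open} and \eqref{eq:inter}.
\end{proof}

\begin{rmk}
In \cite{MR}, the $\bbP$-twist is defined using $vFR-FRv$ in place of $\psi$. Up to sign, this is the map obtained by replacing $h$ with the image of $vF$ in $\Hom^2(\id,J)=\bbC h$. That image is non-zero when $m=1$, so the two definitions agree.
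\end{rmk}

\subsection{The deformation complex of $\wF$}
Let $A^\sharp\to\wA$ be a semi-free resolution over $B$, and put $\widetilde\fg=\Der_B(A^\sharp,A^\sharp)$. The results of \S\ref{sec:def} apply to $\wF$, with $\widetilde\fg$ in place of $\fg$.

\begin{lem}
\label{lem:van}
Let $N$ be an $A$-bimodule. The complex $\Der_B(A^\sharp,N)$ is quasi-isomorphic to a complex with a complete filtration, whose $i$-th graded piece, for $i\geq1$, has $p$-th cohomology
\[
\Hom^{p+1}(\id,RFNH^{i(n+1)}).
\]
If $H$ has depth $c\geq1$, then $\rH^p(\widetilde\fg)=0$ for all $p<cn$.
\end{lem}
\begin{proof}
Put $U=A^\sharp/B$. The normalised relative bar complex resolves $\ker(A^\sharp\otimes_BA^\sharp\to A^\sharp)$ by the bimodules $A^\sharp\otimes_BU^{\otimes_Bi}\otimes_BA^\sharp$, placed in homological degree $i-1$. So $\Der_B(A^\sharp,N)$ is computed by the product totalisation of the complexes $\RHom_{B\text{-}B}(U^{\otimes_Bi},N)[1-i]$.

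As a $B$-bimodule, $N$ represents $FNL$, and $U$ represents $P_F^{-1}[1]$ by Lemma \ref{lem:tilde}. The same lemma gives $P_F^{-i}F\simeq FH^{-i(n+1)}[-2i]$. By adjunction, the $p$-th cohomology of the $i$-th term is
\begin{align*}
\Hom^{p+1-i}(P_F^{-i}[i],FNL)&=\Hom^{p+1-2i}(P_F^{-i}F,FN)\\
&=\Hom^{p+1}(FH^{-i(n+1)},FN)\\
&=\Hom^{p+1}(\id,RFNH^{i(n+1)}).
\end{align*}

Now $\widetilde\fg\simeq\Der_B(A^\sharp,\wA)$, and $\wA$ is an extension of the $A$-bimodules $\id$ and $H^{-1}[-1]$. Recall that $RF$ is an iterated extension of non-negative powers of $H$. For $N=H^{-1}[-1]$, the groups above therefore vanish when $p<cn$. For $N=\id$ they vanish when $p+1<c(n+1)$, and so again when $p<cn$.
\end{proof}

For $H=[-2]$ and $n\geq2$, this shows that $\wF$ is unobstructed. For $n=1$ it gives no vanishing of the obstruction space, and we construct the deformation by hand. The construction is a truncation of Cartan's homotopy formula for the derivation $d^2$.

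\begin{prop}
\label{prop:n1}
Let $n=1$ and $H=[-2]$, and let $\cA$ be connected. For every deformation $B_S$ there is a dg $S$-algebra $\wA_S$ under $B_S$ with $\wA_S\Lot_S\bbC\simeq\wA$ under $B$. It is perfect over $S$ if $\rH^\bullet(\wA)$ is finite-dimensional.
\end{prop}
\begin{proof}
Here $\Omega\simeq A[2]$, so we may take $\wA=A_\delta=A\oplus s\Omega$. Let $\xi_0$ be a cocycle spanning $\rH^2(\fg)$. The corresponding map $\rho_0:\Omega\to A[2]$ is a quasi-isomorphism. We may assume it is surjective: adjoin to $A$ free generators $y$ and $dy$, with $y$ of degree $-2$, and put $\xi_0(y)=1$ and $\xi_0(dy)=0$. Then $K_0=\ker\rho_0$ is acyclic.

Choose a lift with $d^2=W\xi$ as in Proposition \ref{prop:kur}. It induces an operator $d$ on $\Omega_S$, and $d\delta=\delta d$. Define a bimodule map of degree two by
\[
\rho:\Omega_S\to A_S,\qquad\textstyle\sum a\otimes b\mapsto\sum a\,\xi b,
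\]
so that $\rho\delta=\xi$, and let $K=\ker\rho$. If $\tau$ is a linear section of $\rho_0$, then the automorphism $1+\tau(\rho-\rho_0)$ of $\Omega_S$ carries $K$ onto $(K_0)_S$. In particular, $K$ is a direct summand of $\Omega_S$ over $S$. We need three facts.
\begin{enumerate}[label=(\roman*)]
\item The map $W\rho$ commutes with $d$, because $W\xi=d^2$ does. Hence $d(WK)\subset W\Omega_S\cap K=WK$.
\item For $\omega\in\Omega_S$ we have $d^2\omega-W\delta\rho\omega\in WK$. Indeed, for $\omega=\sum a\otimes b$ we have $d^2\omega=W\omega_1$ with $\omega_1=\sum(\xi a\otimes b+a\otimes\xi b)$, and $\rho\omega_1=\xi\rho\omega=\rho\delta\rho\omega$.
\item For $\omega,\omega'\in\Omega_S$ we have $\rho(\omega)\omega'-\omega\rho(\omega')\in K$, as $\rho$ is a bimodule map.
\end{enumerate}

Let $\wA_S=A_S\oplus s(\Omega_S/WK)$ be the trivial square-zero extension of graded algebras, with $a\cdot s\omega=(-1)^{|a|}s(a\omega)$. Put
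\[
Da=da+s\,\delta a,\qquad D(s\omega)=-s\,d\omega-W\rho\omega.
\]
This is well defined by (i). The Leibniz rule holds whenever one factor lies in $A_S$, since $d$ and $\delta$ are derivations and $\rho$ is a bimodule map. For the product $s\omega\cdot s\omega'=0$, it asks that $W(\rho(\omega)\omega'-\omega\rho(\omega'))$ lie in $WK$, which follows from (iii). Finally, by (i) and (ii),
\begin{align*}
D^2a&=d^2a-W\rho\delta a+s(\delta d-d\delta)a=0,\\
D^2(s\omega)&=s(d^2\omega-W\delta\rho\omega)+W(\rho d-d\rho)\omega=0.
\end{align*}
So $\wA_S$ is a dg algebra under $B_S$ which reduces to $\wA$ modulo $\fm$. Lemma \ref{lem:hpl}, with $V=\wA$ and $V'=sK_0$, gives the remaining claims.
\end{proof}

\subsection{Arbitrary bases}
We now assume that $S$ is Artinian, or that the dg algebra defining $\cB_S$ is smooth and proper over $S$. In the second case this algebra is homotopy equivalent to a finite complex of free $S$-modules of finite rank. So it is quasi-isomorphic to its completion, and we use the completion as our model $B_S$.

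\begin{thm}
\label{thm:main}
Let $F:\cA\to\cB$ be a $\bbP^n$-functor and let $\cB_S$ be a deformation as above. Assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item $H=[-2]$ and $\cA$ is connected;
\item $H$ has depth $c$, with $cn\geq3$;
\item $\cA=\cD(X)$ for a smooth projective variety $X$, $H=g_*(-\otimes\cL)[-2]$, and $S$ is reduced.
\end{enumerate}
Then $\wF$ deforms to a spherical functor $\wF_S$ with target $\cB_S$, and this deformation is unique if $S$ is Artinian. Its twist is $S$-linear and restricts to $P_F$, so there is a 2-commutative diagram
\[
\begin{tikzcd}
\cB\ar[r,"j_*"]\ar[d,"P_F"'] & \cB_S\ar[d,"T_{\wF_S}"]\\
\cB\ar[r,"j_*"] & \cB_S.
\end{tikzcd}
\]
In case (a), if $W$ is not a zero divisor, one can take $\wF_S$ to be $F_Z$ followed by pushforward to $\cB_S$.
\end{thm}
\begin{proof}
It suffices to find a dg algebra $\wA_S$ under $B_S$ with derived special fibre $\wA$, which is perfect over $S$ in the smooth and proper case. Indeed, the claims about sphericity and the twist then follow from Lemma \ref{lem:tilde}, Proposition \ref{prop:open} and \eqref{eq:inter}. If $B$ is proper then so is $\wA$, and Lemma \ref{lem:hpl} gives perfectness over $S$ for each of the algebras constructed below. In all three cases $\rH^1(\widetilde\fg)=0$ by Lemma \ref{lem:van}, which gives uniqueness as in the proof of Proposition \ref{prop:kur}.

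In case (b) we have $\rH^2(\widetilde\fg)=0$ by Lemma \ref{lem:van}, so Lemma \ref{lem:lift} provides an integrable lift on $A^\sharp_S$. This also settles (a) and (c) for $n\geq2$. Case (a) with $n=1$ is Proposition \ref{prop:n1}. If $W$ is not a zero divisor, we may take $\wA_S=A_S/W$ for any $n$, by Lemma \ref{lem:hyp}.

It remains to treat (c) with $n=1$. By Lemma \ref{lem:van}, the only contribution to $\rH^2(\widetilde\fg)$ comes from the finite-dimensional space $\Hom^2(\id,RFH)$. So Proposition \ref{prop:kur} applies to $\wF$, and we must show that its equations vanish. An element of $\fm$ which vanishes under every local homomorphism $S\to\bbC[[t]]$ is nilpotent. We may therefore assume $S=\bbC[[t]]$.

Now apply Proposition \ref{prop:kur} to $F$ itself. If $d^2=0$, take $\wA_S=A_S\oplus s\Omega_S$. Otherwise $d^2=t^m\xi$, where $\xi_0$ gives a non-zero element of $\Hom^2(\id,H)$. This forces $g=\id$, and the element is a non-zero section of $\cL$. Let $\Gamma\subset X$ be its divisor of zeros. The map $\Omega\to A[2]$ given by $\xi_0$ induces a map of dg algebras $\wA\to A_{\xi_0}$. Its fibre is the $A$-bimodule $N$ with kernel $\Delta_*\cO_\Gamma$. The kernels of $RFNH^{2i}$ have cohomology sheaves in degrees $\geq4$, so $\rH^2\Der_B(A^\sharp,N)=0$ by Lemma \ref{lem:van}. The algebra $A_{\xi_0}$ deforms to $A_S[\eps]$, as in the proof of Lemma \ref{lem:hyp}. So Lemma \ref{lem:lift}, applied to $A^\sharp\to A_{\xi_0}$, gives an integrable lift on $A^\sharp_S$.
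\end{proof}

\begin{cor}
\label{cor:etale}
Let $\cY\to\Sigma$ be a smooth projective family over a scheme of finite type, with fibre $Y$ over a closed point $0$. Let $F:\cA\to\cD(Y)$ be a $\bbP^n$-functor satisfying (a), (b) or (c) for $S=\widehat\cO_{\Sigma,0}$. Then $P_F$ extends to a relative Fourier--Mukai autoequivalence over an \'etale neighbourhood of $0$.
\end{cor}
\begin{proof}
Theorem \ref{thm:main} gives an invertible perfect kernel on $\cY_S\times_S\cY_S$ extending that of $P_F$. The functor on $\Sigma$-algebras given by isomorphism classes of invertible perfect relative kernels commutes with filtered colimits. So Artin approximation \cite{Artin} gives such a kernel over an \'etale neighbourhood, with the same restriction to the closed fibre.
\end{proof}

\section{Hilbert schemes of points on surfaces}
\label{sec:hilb}

\subsection{K3 surfaces}
Let $X$ be a projective K3 surface and $M=X^{[n+1]}$, with $n\geq2$. The universal ideal sheaf defines a $\bbP^n$-functor $F:\cD(X)\to\cD(M)$ with $H=[-2]$ \cite{Add,MM}. The formal deformation space $\Def(M)$ is smooth of dimension $21$. The relative Hilbert scheme embeds $\Def(X)$ in it as a smooth hypersurface $\{w=0\}$ \cite{Beau}.

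\begin{thm}
For every deformation of the scheme $M$, the ideal $(W)$ is generated by the pullback of $w$. In particular, let $\cM$ be a one-parameter deformation of $M$ which has finite order of contact $m$ with $\Def(X)$, so that $M_m=X_m^{[n+1]}$ for a deformation $X_m$ of $X$ over $\bbC[t]/(t^m)$. Then the relative universal ideal sheaf defines a spherical functor
\[
\cD(X_m)\to\cD(\cM),
\]
whose twist restricts to $P_F$. Every $m\geq1$ occurs for a projective family over an algebraic curve.
\end{thm}
\begin{proof}
Let $S$ be the ring of functions on $\Def(M)$ modulo the $r$-th power of its maximal ideal, with $r\geq2$. The universal family over $S$ is a scheme, so Proposition \ref{prop:W} gives an element $W\in S$. The relative universal ideal sheaf deforms $F$ over $S/w$, so $W=aw$ for some $a\in S$. By \cite[Proposition 5.3 and the proof of Theorem 5.4]{MR}, $F$ is obstructed along some first order deformation of $M$. So $W\notin\fm^2$, and $a$ is a unit. The first claim follows by base change, since $r$ is arbitrary. The second follows from Theorem \ref{thm:intro1}, where uniqueness identifies $F_m$ with the relative functor.

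For the last claim, let $\ell$ be an ample class on $M$ and let $e$ be the class of the exceptional divisor. Polarised deformations of $(M,\ell)$ are algebraisable. They form a smooth hypersurface in $\Def(M)$, with tangent space $\ell^\perp\subset\rH^{1,1}(M)$ for the Beauville--Bogomolov form. The tangent space to $\Def(X)$ is $e^\perp\neq\ell^\perp$. A general curve of polarised deformations therefore has $m=1$, and ramified base change gives every $m$.
\end{proof}

In particular, the proviso on algebraisation in \cite[Theorem 5.4]{MR} can be dropped.

\subsection{Arbitrary surfaces}
For every smooth projective surface $X$ and every $n\geq1$, Krug \cite{Krug} constructs a split $\bbP^n$-functor $\cD(X)\to\cD(X^{[n+1]})$ with $H=-\otimes\omega_X^{-1}[-2]$. By Propositions \ref{prop:kur} and \ref{prop:W}, the locus over which it deforms is cut out by $h^0(X,\omega_X^{-1})$ equations. So it deforms along every infinitesimal deformation of the Hilbert scheme if $\omega_X^{-1}$ has no sections. For any $X$, Corollary \ref{cor:etale} shows that its twist extends \'etale locally in every smooth projective family containing $X^{[n+1]}$, where for $n=1$ we ask that the base be reduced.

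\section{Some remarks}

\subsection{The spherical functor need not split}
\label{sec:nonsplit}
The hypothesis $\HH^{2n+2}(X)=0$ is used in \cite{MR} to split the monad of $j_*F$. Without it, this can fail for every $n$.

Let $X$ be the $(n+1)$-st power of an elliptic curve, and deform all factors in a family with non-zero Kodaira--Spencer class. The resulting class $u=u_0+\dots+u_n\in\HH^2(X)$ satisfies $u^{n+1}=(n+1)!\,u_0\cdots u_n\neq0$. Let $V$ be a projective hyperk\"ahler variety of dimension $2n$ and Picard rank at least two. Choose a projective family along which some line bundle $\cL$ on $V$ has a non-zero first order obstruction $\alpha\in\Ext^2(\cL,\cL)$. After an \'etale base change the two families have the same base, and we let $\cY$ be their fibre product.

The functor $F=-\boxtimes\cL:\cD(X)\to\cD(X\times V)$ is a split $\bbP^n$-functor, and
\[
\Hom^\bullet(F,F)=\HH^\bullet(X)[\alpha]/(\alpha^{n+1}),\qquad vF=u+\alpha.
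\]
So $j_*F$ is spherical by Theorem \ref{thm:curve}. The triangle \eqref{eq:v} splits after applying $j_*$, so $j_*(u+\alpha)=0$. It follows that $u^{n+1}$ is killed by the algebra map $\HH^\bullet(X)\to\Hom^\bullet(j_*F,j_*F)$. If the unit of $j_*F$ were split, this map would be injective.

\subsection{The hypotheses of Theorem \ref{thm:main}}
Some condition on $H$ is needed. If $i:\Gamma\hookrightarrow Y$ is a smooth curve on a K3 surface, then $i_*$ is spherical with twist $-\otimes\cO(\Gamma)$. By \cite{ALP} it is a $\bbP^1$-functor, with $H=-\otimes\cO_\Gamma(\Gamma)[-1]$ and $\bbP$-twist $-\otimes\cO(2\Gamma)$. This twist does not extend in any direction in which $\cO(2\Gamma)$ is obstructed.

Connectedness cannot be dropped from (a), for any $n$. Let $B'=\bbC\langle y_1,\dots,y_n\rangle$, with $|y_i|=1-2i$ and $dy_i=\sum_{a+b=i}y_ay_b$. This is the Koszul dual of the Frobenius algebra $\rH^\bullet(\bbP^n,\bbC)$. So $\bbC$ is a perfect $B'$-module with that Ext-algebra, and $\RHom_{B'}(\bbC,B')\simeq\bbC[-2n]$. Thus restriction along $B'\to\bbC$ is a split $\bbP^n$-functor with $H=[-2]$. So is its base change along $A=\bbC[x]/(x^2)$, where $|x|=2-2n$. For this functor $B=A\otimes B'$ and $\wA=A[\eps]$, with $y_1\mapsto\eps$.

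Deform $B$ over $S=\bbC[t]/(t^3)$ by setting
\[
y_ix=(1+t)^ixy_i,\qquad dy_n=\sum_{a+b=n}y_ay_b+tx.
\]
The element $z=\sum_{a+b=n+1}y_ay_b$ has degree $-2n$, and $dz=t(xy_1-y_1x)=-t^2xy_1$. Suppose $\wF$ deforms. By Lemmas \ref{lem:strict} and \ref{lem:hpl}, we get a chain map $f$ from $B_S$ to a complex with underlying module $A[\eps]\otimes S$, such that $f(xy_1)\equiv x\eps$ modulo $t$. This complex vanishes in degree $-2n$, so $f(z)=0$. Then $0=f(dz)=-t^2x\eps$, a contradiction. For $n=1$ the algebra $A$ sits in degree zero and $H$ has depth $2$, so the bound $cn\geq3$ in (b) is sharp.

\subsection{Remaining cases}
For cotwists $H=g_*(-\otimes\cL)[-c]$ with $cn\geq2$, two borderline cases are not decided here: $c=1$ and $n=2$, and $c=2$ and $n=1$ with $H\not\simeq[-2]$ over a non-reduced base. Also, our deformations of $\cB$ are given by dg algebras, and we do not treat curved deformations which have no such model.

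\appendix

\section{Flatness and Nakayama's lemma}

An unbounded complex of flat modules need not be K-flat. The first lemma is the reason for our boundedness assumption on $B$. We use the standard facts that $V_S$ is flat over $S$ and that $V_S/WV_S=V_{S/W}$.

\begin{lem}
\label{lem:hpl}
Let $V$ be a complex of vector spaces with $\rH^\bullet(V)$ bounded above, let $V'\subset V$ be an acyclic subcomplex, possibly zero, and let $W\in\fm$. Let $D$ be an $S$-linear differential on $V_S/WV'_S$ which reduces to that of $V$. Then this complex is homotopy equivalent over $S$ to one with underlying module $\rH^\bullet(V)_S$. In particular it is K-flat, its derived special fibre is $V$, and it is perfect if $\rH^\bullet(V)$ is finite-dimensional.
\end{lem}
\begin{proof}
Write $V=\rH^\bullet(V)\oplus V'\oplus V''$ as complexes, and choose contractions of $V'$ and $V''$. They induce a contraction of $V_S/WV'_S$ onto $\rH^\bullet(V)_S$ for the constant differential. The differential $D$ agrees with the constant one modulo $\fm$, and all terms are $\fm$-adically complete. So the series in the homological perturbation lemma \cite{Crainic} converge and give the homotopy equivalence. Finally, a bounded above complex of flat modules is K-flat.
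\end{proof}

\begin{lem}
\label{lem:nak}
Let $S$ be Artinian and let $K$ be a module over a dg $S$-algebra. If $j^*K$ is zero, perfect, or a compact generator, then so is $K$.
\end{lem}
\begin{proof}
Every module $N$ has a finite filtration $N\Lot_S\fm^i$, which is functorial and commutes with direct sums. Its graded pieces are finite sums of copies of $j_*j^*N$. This gives the first claim. Since $\RHom(K,j_*j^*N)=\RHom(j^*K,j^*N)$, it also gives the second. For the third, suppose $\RHom(K,N)=0$. Then $\RHom(j^*K,j^*N)=\RHom(K,N)\Lot_S\bbC=0$, so $j^*N=0$, and hence $N=0$.
\end{proof}

\begin{prop}
\label{prop:open}
Let $G$ be restriction along a map $B_\Lambda\to A'$ of dg $\Lambda$-algebras, and let $G_0$ be restriction along $B\to A'\Lot_\Lambda\bbC$. If $G$ is spherical, then so is $G_0$, and $T_G$ has a $\Lambda$-linear kernel restricting to that of $T_{G_0}$. Conversely, if $G_0$ is spherical, then so is $G$ in each of the following cases:
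\begin{enumerate}
\item $\Lambda=S$ is Artinian;
\item $\Lambda=S$, the algebra $B_S$ is smooth and proper over $S$, and $A'$ is perfect over $S$;
\item $\Lambda$ is a curve base, $A'$ is a perfect right $B_\Lambda$-module, and $A'[t^{-1}]\simeq0$.
\end{enumerate}
\end{prop}
\begin{proof}
We apply Lemma \ref{lem:sph} to $K=\fib(B_\Lambda\to A')$. Put $K^\vee=\RHom_{B_\Lambda}(K,B_\Lambda)$. The bimodule $K$ is invertible if and only if it is perfect as a right module and the maps
\[
B_\Lambda\to K\Lot_{B_\Lambda}K^\vee,\qquad K^\vee\Lot_{B_\Lambda}K\to B_\Lambda
\]
are isomorphisms. For perfect $K$, the dual and both maps commute with base change in $\Lambda$. This proves the first claim.

Conversely, $K$ is perfect: in (1) by Lemma \ref{lem:nak}, in (2) because a module over a smooth algebra which is perfect over the base is perfect, and in (3) by assumption. The cones of the two maps are then killed by $-\Lot_\Lambda\bbC$. In (1) they vanish by Lemma \ref{lem:nak}. In (2) they are perfect over $S$, so they vanish by Nakayama's lemma. In (3) the element $t$ acts invertibly on them. They also vanish after inverting $t$, because $K[t^{-1}]\simeq B_\Lambda[t^{-1}]$. So they are zero.
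\end{proof}

\end{document}
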